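\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Approximate Core with Mixed Goods and Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the core in approval-based voting over a cake and a set of indivisible goods, where the goods may have different sizes. This model contains participatory budgeting with cost utilities. Since the core can be empty, we ask for the smallest $\lambda$ such that some allocation always prevents every coalition from multiplying the utilities of all its members by more than $\lambda$. We show that for $n$ agents the answer is $\Theta(n^{1/3})$. The lower bound uses no cake and only three sizes, and the upper bound is attained in polynomial time. We also show that no constant factor is possible for any monotone cost-based measure of satisfaction, unless it is within a constant of counting approved goods. In contrast, when all indivisible goods have the same size, the core can still be empty, but a factor of $7$ can always be achieved.
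\end{abstract}

\section{Introduction}

When a community spends a common budget, each group of its members has a claim to a proportional part of it. The \emph{core} formalizes this claim: no group should be able to buy, with its own part, an outcome that all of its members prefer. For divisible resources, core outcomes exist by the theory of Lindahl equilibria \citep{Foley70,FainGoMu16}. For approval-based multiwinner voting, existence was posed as a question by \citet{AzizBrCo17} and was recently proved by \citet{BeckerGrPe26}.

\citet{LuPeAz22} introduced \emph{voting with mixed goods}, in which the resource contains both unit-size indivisible goods and a divisible cake as in \citet{BeiLuSu22}. An agent's utility is the size of the selected resource that she approves. They established guarantees for cohesive groups, and proposed two further directions: the core, and resources with different costs. We pursue both by letting each indivisible good have its own size. Without cake, the resulting model is approval-based \emph{participatory budgeting with cost utilities}, the standard model for applications of proportional rules to budgeting \citep{BrillFoLa23,Maly23}.

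With cost utilities, \citet{Maly23} showed that the core can be empty for three agents. \citet{LangevinNaNd26} ask how well it can be approximated, and prove a tight bound for three agents. For arbitrarily many agents, two kinds of relaxation are well studied. The first shrinks the budget of a deviating group by a constant factor \citep{JiangMuWa20,SongNg26}. The second disregards gains of about one project, often in addition to a multiplicative factor \citep{FainMuSh18,PetersPiSk21,MunagalaShWa22}. The strongest result of the second kind for additive utilities is due to \citet{Skowron26}, who proved that the \emph{core up to one project} is nonempty. However, one project can be worth far more to an agent than everything she receives, so such a guarantee does not bound the \emph{factor} by which a coalition can improve.

For general additive utilities no finite factor can be guaranteed \citep{FainMuSh18}, because agents may rank individual projects cyclically. Cost utilities do not allow this, as all agents who approve a project agree on its value. Is a constant factor then possible, and if not, what is the right factor?

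\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
\textbf{Sizes of indivisible goods} & \textbf{Lower bound} & \textbf{Upper bound}\\
\midrule
Arbitrary & $\Omega(n^{1/3})$ & $O(n^{1/3})$, in polynomial time\\
Within a ratio of $\rho$ & $\Omega(\sqrt{\rho})$ & $7\rho$\\
Equal & core can be empty & $7$\\
\bottomrule
\end{tabular}
\caption{Bounds on the factor $\lambda$ for which the $\lambda$-core is always nonempty. All upper bounds allow cake. The first two lower bounds do not use it.}
\label{table:summary}
\end{table}

\subsection{Our Contributions}

In Section~\ref{sec:general}, we prove that the optimal factor is $\Theta(n^{1/3})$. We are not aware of an earlier result that rules out a constant. The lower bound is an explicit instance built from finite affine planes. The matching upper bound is a polynomial-time algorithm that respects the budget exactly, grants coalitions their full share, and has no additive error. The same instance yields a dichotomy: if an approved good of size $x$ is worth $f(x)$ for a nondecreasing positive function $f$, then a constant factor is possible exactly when $\sup f/\inf f$ is finite. We also show that overspending by a fixed percentage restores a constant factor for cost utilities.

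In Section~\ref{sec:similar}, we return to the model of \citet{LuPeAz22}. Although the core is nonempty for unit-size goods alone and for cake alone, it can be empty when both are present. We show that a modification of their Generalized PAV rule achieves a factor of $7$, and more generally $7\rho$ when the sizes are within a ratio of $\rho$. Table~\ref{table:summary} collects these bounds.

\section{Preliminaries}

There is a set $N$ of $n$ agents. The resource consists of a cake $C=[0,c]$ with $c\ge0$ and a set $G$ of $m$ indivisible goods, each with a \emph{size} $s(g)>0$. A \emph{bundle} $B$ consists of some goods and a finite union of subintervals of $C$, whose endpoints we disregard. Its size is $s(B)=\ell(B\cap C)+\sum_{g\in B\cap G}s(g)$, where $\ell$ denotes length. Agent $i$ approves a bundle $R_i$ and has utility $u_i(B)=s(R_i\cap B)$. Given a budget $\alpha>0$, an \emph{allocation} is a bundle of size at most $\alpha$. The model of \citet{LuPeAz22} is the case where all goods have size $1$. For algorithmic statements, all sizes and endpoints are given as rational numbers.

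\begin{definition}[$\lambda$-core]
Let $\lambda\ge1$. A nonempty set $S\subseteq N$ and a bundle $T$ \emph{$\lambda$-block} a bundle $A$ if $s(T)\le |S|\cdot\alpha/n$ and $u_i(T)>\lambda\cdot u_i(A)$ for all $i\in S$. The \emph{$\lambda$-core} is the set of allocations that are not $\lambda$-blocked. The \emph{core} is the $1$-core.
\end{definition}

Unless stated otherwise, we rescale so that $\alpha=n$. Each agent then owns one unit of money, and $S$ can afford $T$ exactly when $s(T)\le|S|$.

The endpoints of the approved intervals divide the cake into finitely many \emph{cells}. An \emph{$x$-fraction} of a piece of cake is obtained by taking an $x$-fraction of its part in each cell. This multiplies its length and all utilities for it by $x$.

Following \citet{LuPeAz22}, we use the harmonic numbers $H_x=\sum_{k\ge1}\bigl(\frac1k-\frac1{k+x}\bigr)$ for real $x\ge0$. They are increasing and concave, and satisfy
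\begin{equation}\label{eq:H}
\frac{y}{x+1}\le H_{x+y}-H_x\le\frac{y}{x+y}\qquad\text{for } x\ge0,\ 0<y\le1.
\end{equation}
The left inequality follows from concavity and $H_{x+1}-H_x=\frac1{x+1}$. The right one is proved by \citet[Sec.~3.3]{LuPeAz22} for $x>0$, and extends to $x=0$ by continuity.

\section{Goods of Arbitrary Sizes}\label{sec:general}

This section establishes our main result.

\begin{theorem}\label{thm:main}
The optimal approximation factor for the core is $\Theta(n^{1/3})$. More precisely:
\begin{enumerate}
\item[(a)] For every prime $q\ge5$ and every $n\ge q^3/2$, there is an instance with $n$ agents, no cake, and three distinct sizes whose $\frac{q-3}{2}$-core is empty.
\item[(b)] For every instance, an allocation in the $512\lceil n^{1/3}\rceil$-core can be computed in polynomial time.
\end{enumerate}
\end{theorem}

Taking the largest prime $q\le(2n)^{1/3}$ in part (a) gives, by the prime number theorem, a lower bound of $(1-o(1))(n/4)^{1/3}$. We have not optimized the constant in part (b).

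\subsection{Lower Bound}

Let $q$ be a prime, let $1\le t\le(q-1)/2$ be an integer, and let $n\ge tq^2+q+1$. We take $t$ disjoint copies of the affine plane over $\mathbb F_q$, called \emph{layers}, so a \emph{point} is an element of $\{1,\dots,t\}\times\mathbb F_q^2$. For $k,b\in\mathbb F_q$, define the \emph{lines} and \emph{walls} of \emph{slope} $k$ by
\[
L_{j,k,b}=\{(j,x,kx+b): x\in\mathbb F_q\},\qquad W_{k,b}=\bigcup_{j=1}^t L_{j,k,b}.
\]
Two lines of different slopes in the same layer intersect, and the $q$ walls of any given slope partition the points.

The agents are the $tq^2$ points, one agent $d_k$ for each slope $k$, one agent $h$, and dummy agents that bring the total to $n$. Let $\alpha=n$ and $\delta=1/(tq)$. The goods are as follows.
\begin{itemize}
\item Each agent has a \emph{private good} of size $1$, approved only by her.
\item Each line $L_{j,k,b}$ has a \emph{line good} of size $q+\delta$, approved by its points and $d_k$.
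\item Each wall $W_{k,b}$ has a \emph{wall good} of size $tq+2$, approved by its points, $d_k$, and $h$.
\end{itemize}

The idea is that giving every agent something uses up almost the entire budget, so the selected goods can barely overlap. If a wall is selected, no line can be added, and the lines parallel to the wall form a much better deviation. If no wall is selected, there are too few layers to serve all slopes, and a wall of a neglected slope is a much better deviation.

\begin{lemma}\label{lem:cases}
Every allocation $A$ of this instance satisfies at least one of the following.
\begin{enumerate}
\item[(i)] Some agent approves no good in $A$.
\item[(ii)] For some wall $W_{k,b}$, its wall good is the only good in $A$ that $d_k$ approves, and each point outside $W_{k,b}$ approves only her private good in $A$.
\item[(iii)] $A$ contains no wall good, and there is a wall good each of whose approvers approves at most one line good in $A$.
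\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Let $a_k$ be the number of line goods of slope $k$ in $A$, and let $a=\sum_k a_k$. Let $\mu_i$ be the number of goods in $A$ that agent $i$ approves, except that line goods are not counted for the agents $d_k$. Then $\mu_{d_k}+a_k\ge1$ for all $k$, and $\mu_i\ge1$ for all other agents. Let $e=\sum_z(\mu_z-1)$, summed over all points $z$. The sizes are chosen so that $s(A)=\sum_i\mu_i+\delta a$. Hence $s(A)\le n$ gives
\begin{equation}\label{eq:count}
e+(\mu_h-1)+\sum_k(\mu_{d_k}-1)+\delta a\le0.
\end{equation}

\emph{Case 1: $A$ contains the good of a wall $W_{k,b}$.} Every line of another slope meets this wall, so $e\ge\sum_{k'\ne k}a_{k'}$. By \eqref{eq:count},
\[
(\mu_h-1)+(\mu_{d_k}-1)+\sum_{k'\ne k}(\mu_{d_{k'}}+a_{k'}-1)+\delta a\le0.
\]
All terms are nonnegative, so $a=0$ and $\mu_h=\mu_{d_k}=1$. As $h$ approves all wall goods, there is no other wall good in $A$. Thus (ii) holds.

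\emph{Case 2: $A$ contains no wall good.} If $a=0$ then $e=0$. Otherwise \eqref{eq:count} gives $e\le q-\delta a<q$. In both cases $e\le q-1$.

We claim that $a_k\le1$ for some slope $k$. In each layer that contains a selected line, mark one selected line. At least $q-t$ slopes are not the slope of any marked line. Each selected line of such a slope meets the marked line of its layer. If all $a_k$ were at least $2$, then summing $\mu_z-1$ over the points of the marked lines would give $e\ge2(q-t)\ge q+1$, a contradiction.

Fix $k$ with $a_k\le1$. At most $q-1$ points have $\mu_z\ge2$, so one of the $q$ disjoint walls of slope $k$ contains no such point. The good of this wall satisfies (iii).
\end{proof}

In case (ii), let $S$ consist of $d_k$ and the points outside $W_{k,b}$, and let $T$ consist of the $t(q-1)$ line goods of slope $k$ whose lines lie outside $W_{k,b}$. We call $(S,T)$ the \emph{parallel deviation}. It is affordable, since
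\[
s(T)=t(q-1)(q+\delta)\le tq(q-1)+1=|S|.
\]
Each point in $S$ approves one good of $T$, and $d_k$ approves all of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $t=(q-1)/2$ and $\lambda=t-1$, and note that $tq^2+q+1\le q^3/2\le n$. Apply Lemma~\ref{lem:cases} to an arbitrary allocation. In case (i), an agent $\lambda$-blocks with her private good. In case (ii), the parallel deviation raises the utility of its points from $1$ to more than $q>\lambda$, and that of $d_k$ from $tq+2$ to more than $tq(q-1)=2t^2q>\lambda(tq+2)$. In case (iii), the $tq+2$ approvers of the wall good can afford it. Each of them has utility at most $q+2$, and $\lambda(q+2)=tq-3<tq+2$.
\end{proof}

Lemma~\ref{lem:cases} does not mention utilities, so it applies to other measures of satisfaction as well. For a nondecreasing function $f\colon(0,\infty)\to(0,\infty)$, define the \emph{$f$-utility} of agent $i$ for a set of goods $B$ as $\sum_{g\in R_i\cap B}f(s(g))$. Here we do not normalize $\alpha$. The choices $\sqrt x$ and $\ln(1+x)$ appear in \citet{BrillFoLa23}, and \citet{Maly23} showed that their exact cores can be empty.

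\begin{theorem}\label{thm:dichotomy}
There is a constant $\lambda$ such that every instance without cake has a nonempty $\lambda$-core under $f$-utilities if and only if $f$ is bounded and $\inf f>0$.
\end{theorem}

\begin{proof}
\citet{Skowron26} proved the following for arbitrary sizes and additive utilities in which each good is worth between $0$ and $1$: there is an allocation such that, in every affordable deviation, some member gains less than $1$. Applying this to $0/1$ utilities gives an allocation $A$ such that, in every affordable deviation $(S,T)$, some member approves no more goods in $T$ than in $A$. This allocation is in the $(\sup f/\inf f)$-core.

Conversely, suppose that $\sup f=\infty$ or $\inf f=0$, and fix $\lambda\ge1$. Choose $x,y,z>0$ with $f(y)>\lambda f(x)$ and $f(z)>2\lambda f(2y)$. This is possible by choosing them in the order $x,y,z$ if $\sup f=\infty$, and in the reverse order if $\inf f=0$. Take the instance above with $t=\lceil z/y\rceil$ and a large prime $q$, and multiply all sizes and the budget by $y/q$. Private goods now have size at most $x$, line goods have size in $[y,2y]$, and wall goods have size in $[z,(t+2)y]$. For large $q$, their respective values $f_1\le f_2\le f_3$ satisfy
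\[
f_2>\lambda f_1,\qquad t(q-1)f_2>\lambda f_3,\qquad f_3>\lambda(f_1+f_2).
\]
Thus, in each case of Lemma~\ref{lem:cases}, the deviation from the previous proof is $\lambda$-blocking.
\end{proof}

\subsection{Tools for the Upper Bound}

We first eliminate the cake, at the price of a factor of $2$.

\begin{lemma}\label{lem:cake}
Given an instance, one can construct in polynomial time an instance without cake, whose goods are the original goods and some disjoint intervals of the cake, such that a bundle that is not $\lambda$-blocked in the new instance is not $2\lambda$-blocked in the original one.
\end{lemma}

\begin{proof}
Let $p$ be the number of cells. Shorten each cell to length at most $n$ and cut it into $np$ equal intervals, which become goods. Let $J$ contain one such interval from each cell, so $s(J)\le1$. If $A$ is not $\lambda$-blocked in the new instance, then $u_i(J)\le\lambda u_i(A)$ for every agent $i$.

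Suppose that $(S,T)$ $2\lambda$-blocks $A$ in the original instance. The bundle $T$ contains a length of at most $n$ from each cell. Rounding these lengths down to whole numbers of intervals gives a bundle $T'$ of the new instance with $s(T')\le s(T)$ and $u_i(T')\ge u_i(T)-u_i(J)>\lambda u_i(A)$ for all $i\in S$. This is a contradiction.
\end{proof}

The second tool is a weighted form of the local search for proportional approval voting (PAV) of \citet{AzizElHu18}. As in \citet{Skowron26}, the size of the bundle enters the objective as a penalty.

\begin{lemma}\label{lem:search}
Suppose that each agent $i$ in a set $N'$ has a rational weight $w_i\in(0,1]$ and a rational value $v_i(g)\in[0,1]$ for each good in a set $G'$. Write $v_i(B)=\sum_{g\in B}v_i(g)$. In polynomial time, one can find $B\subseteq G'$ with the following properties.
\begin{enumerate}
\item[(a)] Every $B'\subseteq B$ satisfies $s(B')\le\sum_{i:\,v_i(B')>0}w_i$.
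\item[(b)] Let $K>0$, let $T\subseteq G'$ be nonempty, and let $D,E\subseteq N'$ be disjoint. Suppose that
\begin{itemize}
\item each $i\in D$ has $w_i=1$, $v_i(B)=0$, and $v_i(g)=1$ for some $g\in T$;
\item each $i\in E$ has $w_iv_i(T)\ge(K+2)(v_i(B)+1)$.
\end{itemize}
Then $|D|+K|E|<s(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $B=\emptyset$. In the first phase, apply the following operations as long as possible:
\[
\text{add $g\notin B$ if }\sum_i\frac{w_iv_i(g)}{v_i(B)+1}\ge s(g)+\frac1m;\qquad
\text{remove $g\in B$ if }\sum_{i:\,v_i(g)>0}\frac{w_iv_i(g)}{v_i(B)}<s(g).
\]
The potential $\sum_i w_iH_{v_i(B)}-s(B)$ starts at $0$ and never exceeds $nH_m$. By \eqref{eq:H}, each addition raises it by at least $1/m$, and no removal lowers it. Hence there are at most $nmH_m$ additions, and at most as many removals.

In the second phase, as long as there is a good $g$ for which at least $s(g)$ agents have $w_i=1$, $v_i(B)=0$, and $v_i(g)=1$, add it to $B$.

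For (a), let $B^1$ be the bundle after the first phase. Each agent with $v_i(B^1)>0$ pays $w_iv_i(g)/v_i(B^1)$ for each $g\in B^1$. For a good added in the second phase, each agent who was counted for it pays $1$. Every good in $B$ receives at least its size. Each agent $i$ pays at most $w_i$ in total, and only for goods that she values. This proves (a).

For (b), if $E=\emptyset$, sum the stopping condition of the second phase over $g\in T$. Now let $E\ne\emptyset$. The second phase only increases the numbers $v_i(B)$, so at the end no good outside $B$ meets the addition condition of the first phase. Summing over $g\in T\setminus B$ yields
\[
\sum_i\frac{w_iv_i(T\setminus B)}{v_i(B)+1}\le s(T)+1.
\]
Each agent in $D$ contributes at least $1$ to the left side. Each agent in $E$ contributes more than $K+1$, because $v_i(T\setminus B)\ge v_i(T)-v_i(B)$. Therefore $|D|+K|E|<s(T)+1-|E|\le s(T)$.
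\end{proof}

The third tool finds agents who can be brought to a target utility with half of their money. It also certifies that few of the other agents can get far beyond this target.

\begin{lemma}\label{lem:halving}
Let $M\subseteq N$, let $\theta$ be a positive integer, and let $G'$ be a set of goods of size less than $\theta$. In polynomial time, one can find $Q\subseteq M$ and $B\subseteq G'$ such that:
\begin{enumerate}
\item[(a)] $s(B)\le|Q|/2$, and $u_i(B)\ge\theta$ for all $i\in Q$;
\item[(b)] for all $T\subseteq G'$ and $K>0$, at most $8(1+\log_2n)\,s(T)/K$ agents $i\in M\setminus Q$ have $u_i(T)\ge(K+1)\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in rounds, starting with $P=M$. Each round begins with $B=\emptyset$. Call an agent $i\in P$ \emph{hungry} while $u_i(B)<\theta$. As long as some good in $G'\setminus B$ is approved by at least $8\theta$ hungry agents, add it to $B$, and charge each of them $1/(8\theta)$ times its size. Each agent is charged for goods of total size less than $2\theta$, so $s(B)\le|P|/4$.

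Let $P^+$ be the set of agents in $P$ who are not hungry at the end of the round. If $|P^+|\ge|P|/2$, return $Q=P^+$ and $B$; these satisfy (a). Otherwise discard $B$ and start a new round with $P=P^+$. There are at most $1+\log_2n$ rounds with $P\neq\emptyset$, and a round with $P=\emptyset$ returns immediately.

Every agent in $M\setminus Q$ is hungry at the end of some round. At that moment, the hungry agents have a total utility of at most $8\theta\,s(T)$ for $T\setminus B$. A hungry agent with $u_i(T)\ge(K+1)\theta$ has $u_i(T\setminus B)>K\theta$. So each round accounts for at most $8s(T)/K$ such agents, which proves (b).
\end{proof}

\subsection{Layered PAV}

We now describe the algorithm for instances without cake. Let $\theta=\lceil n^{1/3}\rceil$. A good $g$ is \emph{heavy} if $s(g)\ge\theta^2$, \emph{medium} if $\theta\le s(g)<\theta^2$, and \emph{light} if $s(g)<\theta$. A light good is \emph{tiny} if $s(g)<1/4$, and \emph{small} otherwise.

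The algorithm treats the classes from heavy to light. The difficulty is the one exposed by the parallel deviation. An agent who spent all her money on medium goods may want many light goods, and agents who have received nothing may be willing to pay for most of them. We resolve this with the unspent money of the latter agents. If there are many of them, their money pays for an additional run of Lemma~\ref{lem:search} that includes the former agents. If there are few, they cannot finance a bundle large enough to matter to an agent who already has a medium good.

In the description, all values $v_i(g)$ for unapproved goods are $0$.

\begin{framed}
\noindent\textbf{Layered PAV}

\medskip\noindent
\emph{Step 1:} Let $M=N$. As long as some heavy good $g$ has at least $s(g)$ approvers in $M$, select it and remove its approvers from $M$.

\medskip\noindent
\emph{Step 2:} Apply Lemma~\ref{lem:halving} to $M$, $\theta$, and the light goods. Select the resulting bundle, and let $Q$ be the resulting set of agents.

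\medskip\noindent
\emph{Step 3:} Apply Lemma~\ref{lem:search} to $M$ and the medium goods. Approved goods have value $1$. Agents in $Q$ have weight $1/4$, and the others have weight $1$. Select the resulting bundle $B_3$, and let $X=\{i\in M\setminus Q: u_i(B_3)>0\}$.

\medskip\noindent
\emph{Step 4:} Let $Q'$ consist of the agents in $M\setminus(Q\cup X)$ who approve tiny goods of total size at least $1/4$. For each of them, select approved tiny goods of total size between $1/4$ and $1/2$. Let $U=M\setminus(Q\cup X\cup Q')$. Apply Lemma~\ref{lem:search} to $M\setminus X$ and the light goods, where
\begin{itemize}
\item agents in $Q\cup Q'$ have weight $1/4$ and value $\min(1,4s(g))$ for an approved good $g$;
\item agents in $U$ have weight $1$, value $1$ for approved small goods, and value $0$ for tiny goods.
\end{itemize}
Select the resulting bundle $B_4$. Let $F$ consist of the agents in $U$ who approve no small good in $B_4$.

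\medskip\noindent
\emph{Step 5:} Apply Lemma~\ref{lem:search} to $X\cup F$ and the light goods, obtaining $B_5$. Agents in $F$ keep their weights and values from Step 4. Agents in $X$ have weight $1/\theta$ and value $s(g)/\theta$ for an approved good $g$.

For $B\subseteq B_5$, let $F(B)$ consist of the agents in $F$ who approve no small good in $B$. Starting from $B=\emptyset$, add the goods of $B_5$ one at a time, and stop before the first addition that would violate
\begin{equation}\label{eq:free}
s(B)+|F(B)|/4\le|F|.
\end{equation}
Select the resulting bundle $B_5'$, and let $F'=F(B_5')$.

\medskip\noindent
\emph{Step 6:} Select all tiny goods approved by agents in $F'$. Return the set $A$ of all selected goods.
\end{framed}

\begin{lemma}\label{lem:feasible}
Layered PAV runs in polynomial time and returns an allocation. Moreover, if $B_5'\ne B_5$, then $|F'|<3\theta^2$.
\end{lemma}

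\begin{proof}
The running time follows from Lemmas~\ref{lem:search} and~\ref{lem:halving}. Steps 1 to 4 select goods of total size at most
\[
|N\setminus M|,\qquad \frac{|Q|}2,\qquad \frac{|Q|}4+|X|,\qquad \frac{|Q'|}2+\frac{|Q|+|Q'|}4+|U\setminus F|,
\]
respectively. Each agent in $U$ approves tiny goods of total size less than $1/4$, so by \eqref{eq:free}, Steps 5 and 6 together select at most $|F|$. These bounds sum to at most $n$.

Suppose that $B_5'\ne B_5$. The rejected good has size less than $\theta$, and adding it does not enlarge $F(B_5')$. Hence $|F|<s(B_5')+\theta+|F'|/4$. On the other hand, Lemma~\ref{lem:search}(a) gives
\[
s(B_5')\le|F|-|F'|+|X|/\theta\le|F|-|F'|+\theta^2.
\]
Together these imply $\frac34|F'|<\theta^2+\theta\le2\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemmas~\ref{lem:cake} and~\ref{lem:feasible}, it suffices to show that the output $A$ is not $256\theta$-blocked. By construction,
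\begin{equation}\label{eq:levels}
u_i(A)\ge\theta^2\ \text{ for } i\notin M,\qquad
u_i(A)\ge\theta\ \text{ for } i\in Q\cup X,\qquad
u_i(A)\ge\tfrac14\ \text{ for } i\notin F'.
\end{equation}
Suppose that $(S,T)$ $256\theta$-blocks $A$. As $u_i(T)\le n\le\theta^3$ for all $i$, we have $S\subseteq M$.

Split $T$ into its heavy, medium, and light goods $T_{\mathrm h},T_{\mathrm m},T_{\mathrm l}$. Let $S_{\mathrm h}$ consist of the agents in $S$ who approve a good in $T_{\mathrm h}$. Let $S_{\mathrm m}$ consist of the other agents in $S$ with $u_i(T_{\mathrm m})>128\theta\,u_i(A)$. The remaining agents form $S_{\mathrm l}$, and they satisfy $u_i(T_{\mathrm l})>128\theta\,u_i(A)$. We show that each of these three sets, if nonempty, has fewer members than the size of the corresponding part of $T$. This gives the contradiction $|S|<s(T)$.

\medskip\noindent\emph{Heavy goods.}
After Step 1, every heavy good $g$ has fewer than $s(g)$ approvers in $M$. Summing over $T_{\mathrm h}$ proves the claim for $S_{\mathrm h}$.

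\medskip\noindent\emph{Medium goods.}
We use the weights and values of Step 3. An agent in $S_{\mathrm m}\setminus(Q\cup X)$ has weight $1$, has $v_i(B_3)=0$, and approves a good in $T_{\mathrm m}$. An agent in $S_{\mathrm m}\cap(Q\cup X)$ has $v_i(B_3)+1\le2u_i(A)/\theta$ by \eqref{eq:levels}, and so
\[
w_iv_i(T_{\mathrm m})\ge\frac{u_i(T_{\mathrm m})}{4\theta^2}>\frac{32u_i(A)}{\theta}\ge16(v_i(B_3)+1).
\]
Lemma~\ref{lem:search}(b) with $K=1$ yields $|S_{\mathrm m}|<s(T_{\mathrm m})$.

\medskip\noindent\emph{Light goods.}
Let $\sigma=s(T_{\mathrm l})$, and split $S_{\mathrm l}$ into
\[
D=S_{\mathrm l}\cap F',\qquad X'=S_{\mathrm l}\cap X,\qquad Y=S_{\mathrm l}\setminus(F'\cup X).
\]
All tiny goods approved by an agent in $D$ belong to $A$, so she approves a small good in $T_{\mathrm l}$.

First use the weights and values of Step 4. Each $i\in Y$ has $v_i(B_4)\le4u_i(A)$, and hence $v_i(B_4)+1\le8u_i(A)$ by \eqref{eq:levels}. If $i\in Q\cup Q'$, then $w_iv_i(T_{\mathrm l})\ge u_i(T_{\mathrm l})/(4\theta)>32u_i(A)$. If $i\in U$, then $w_iv_i(T_{\mathrm l})\ge(u_i(T_{\mathrm l})-\frac14)/\theta>127u_i(A)$. In both cases $w_iv_i(T_{\mathrm l})\ge4(v_i(B_4)+1)$. Since $D\subseteq F$, Lemma~\ref{lem:search}(b) with $K=2$ gives
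\begin{equation}\label{eq:DY}
|D|+2|Y|<\sigma.
\end{equation}
This suffices if $X'=\emptyset$, so assume that $X'\neq\emptyset$.

\emph{Case 1: $B_5'=B_5$.} We use the weights and values of Step 5. Each $i\in D$ has $v_i(B_5)=0$. Each $i\in X'$ has $v_i(B_5)+1\le2u_i(A)/\theta$, while $w_iv_i(T_{\mathrm l})=u_i(T_{\mathrm l})/\theta^2>128u_i(A)/\theta$. Lemma~\ref{lem:search}(b) with $K=2$ gives $|D|+2|X'|<\sigma$. Averaging this with \eqref{eq:DY} yields $|S_{\mathrm l}|<\sigma$.

\emph{Case 2: $B_5'\ne B_5$.} Each $i\in X'$ has $u_i(T_{\mathrm l})>128\theta^2$ by \eqref{eq:levels}. In particular $\sigma>128\theta^2$, so Lemma~\ref{lem:feasible} gives $|D|<3\theta^2<\sigma/2$. Furthermore, $X'\subseteq M\setminus Q$ and $1+\log_2n\le1+3\log_2\theta\le3\theta$. Lemma~\ref{lem:halving}(b) with $K=127\theta$ therefore gives $|X'|\le24\sigma/127<\sigma/4$. Together with \eqref{eq:DY},
\[
|S_{\mathrm l}|=\frac{|D|+2|Y|}2+\frac{|D|}2+|X'|<\frac\sigma2+\frac\sigma4+\frac\sigma4=\sigma.\qedhere
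\]
\end{proof}

The dependence on $n$ is caused by the hard budget constraint. It disappears if we may overspend by a fixed percentage while coalitions keep their original shares.

\begin{proposition}\label{prop:slack}
For every rational $\varepsilon\in(0,1]$ and every instance, one can compute in polynomial time a bundle of size at most $(1+\varepsilon)\alpha$ that is not $(40/\varepsilon^2)$-blocked.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cake}, it suffices to obtain $\lambda=20/\varepsilon^2$ without cake. Consider the goods in order of nonincreasing size. Select $g$ if at least $s(g)/(1+\varepsilon/2)$ of its approvers approve no previously selected good. Let $\tau_i$ be the size of the first selected good that $i$ approves, or $0$ if there is none. Then apply Lemma~\ref{lem:search} to the agents with $\tau_i>0$, with weights $\varepsilon/2$. The value $v_i(g)$ is $s(g)/\tau_i$ if $i$ approves $g$ and $s(g)\le\tau_i$, and $0$ otherwise. Select the resulting bundle $B$ as well. The set $A$ of selected goods has size at most $(1+\varepsilon)n$.

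Suppose that $(S,T)$ $\lambda$-blocks $A$. If $i$ approves $g$ and $s(g)>\tau_i$, then $g$ was rejected in the first pass although $i$ was counted for it. Hence at most $s(T)/(1+\varepsilon/2)\le(1-\varepsilon/3)s(T)$ agents in $S$ approve such a good in $T$. Every other $i\in S$ has $\tau_i>0$ and
\[
w_iv_i(T)=\frac{\varepsilon\,u_i(T)}{2\tau_i}>\frac{10\,u_i(A)}{\varepsilon\tau_i}\ge\frac5\varepsilon(v_i(B)+1).
\]
By Lemma~\ref{lem:search}(b) with $K=3/\varepsilon$, there are fewer than $\varepsilon s(T)/3$ such agents. So $|S|<s(T)$, a contradiction.
\end{proof}

\section{Goods of Similar Sizes}\label{sec:similar}

We now turn to the model of \citet{LuPeAz22}. An adaptation of the example of \citet{Maly23} shows that approximation is needed here too.

\begin{proposition}
The core can be empty for three agents, a cake, and three goods of size $1$.
\end{proposition}

\begin{proof}
Let $\alpha=1.8$. Each pair of agents $i,j$ approves a good $g_{ij}$, and each agent approves her own interval of length $0.6$. An allocation contains at most one good. If it contains none, agents $1$ and $2$ block with $g_{12}$. So suppose that it contains $g_{12}$. Agent $3$ blocks alone unless her entire interval is selected. This leaves at most $0.2$ of cake for the others, and one of them, say agent $1$, has utility at most $1.1$. Now agents $1$ and $3$ block with $g_{13}$ and a length of $0.2$ from the interval of agent $1$.
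\end{proof}

We again normalize so that $\alpha=n$. Suppose that all goods have sizes in $[\tau,\rho\tau]$, where $\tau>0$ and $\rho\ge1$. Let
\[
v_i(B)=|R_i\cap B\cap G|+\ell(R_i\cap B\cap C)/\tau,
\]
so that $\tau v_i(B)\le u_i(B)\le\rho\tau v_i(B)$. Let $\chi_i(B)$ be $1$ if $i$ approves an indivisible good in $B$, and $0$ otherwise. We modify the score $H_{v_i(B)}$ of Generalized PAV to
\[
\varphi_i(B)=\max\bigl(\chi_i(B),\,H_{v_i(B)}-H_{1/3}\bigr).
\]
An agent with score $0$ gains a full unit from her first good, and will pay nothing. Her money can then be spent on cake by Nash welfare, as in cake sharing \citep{BeiLuSu22}.

\begin{framed}
\noindent\textbf{Truncated PAV}

\medskip\noindent
\emph{Step 1:} Choose a bundle $B$ that maximizes $\sum_{i\in N}\varphi_i(B)-s(B)$. Break ties so that $P=\{i:\varphi_i(B)>0\}$ is as large as possible.

\medskip\noindent
\emph{Step 2:} Let $F$ consist of the agents outside $P$ who approve cake of positive length. Choose a piece of cake $B'$ that maximizes $\sum_{i\in F}\ln u_i(B')-\ell(B')$. Return $A=B\cup B'$.
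\end{framed}

Both maxima exist, since the objectives depend only on the selected goods and the selected length in each cell, and are upper semicontinuous in these lengths.

\begin{theorem}\label{thm:seven}
Truncated PAV returns an allocation in the $7\rho$-core. In particular, the $7$-core is nonempty whenever all indivisible goods have the same size.
\end{theorem}

\begin{proof}
\emph{Feasibility.} Choose $\eta\in(0,1)$ with $\eta\,\ell(C)\le\tau$, and obtain $B_\eta$ from $B$ by removing an $\eta$-fraction of its cake. Comparing $B$ with $B_\eta$ and with $B\setminus\{g\}$ for each good $g\in B$ gives $s(B)\le\sum_i p_i$, where
\[
p_i=\frac{\varphi_i(B)-\varphi_i(B_\eta)}{\eta}+\sum_{g\in B\cap G}\bigl(\varphi_i(B)-\varphi_i(B\setminus\{g\})\bigr).
\]
If $\varphi_i(B)=\chi_i(B)$, each difference is at most the corresponding difference of $\chi_i$, so $p_i\le\chi_i(B)$. In particular, $p_i=0$ for $i\notin P$. Otherwise $\varphi_i(B)=H_{v_i(B)}-H_{1/3}$. By \eqref{eq:H}, each difference is then at most the corresponding loss in $v_i$ divided by $v_i(B)$, so $p_i\le1$. Hence $s(B)\le|P|$. Similarly, removing an $\eta$-fraction of $B'$ and letting $\eta\to0$ gives $\ell(B')\le|F|$. Thus $s(A)\le n$.

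\medskip\noindent\emph{A sixfold gain raises the score by more than $1$.}
We claim that
\begin{equation}\label{eq:six}
H_{6v_i(B)}-H_{1/3}>\varphi_i(B)+1\qquad\text{for all } i\in P.
\end{equation}
We use the classical value $H_{1/3}=3-\frac{\pi}{2\sqrt3}-\frac32\ln3<0.446$. If $\varphi_i(B)=\chi_i(B)=1$, then $v_i(B)\ge1$, and \eqref{eq:six} follows from $H_6=2.45$. Otherwise $v_i(B)>1/3$, and we need $H_{6v}-H_v>1$ for $v>1/3$. This holds at $v=1/3$ since $H_2=1.5$. The difference is nondecreasing in $v$, because grouping terms in blocks of six gives
\[
\frac{\mathrm d}{\mathrm dv}H_{6v}=\sum_{k\ge1}\frac6{(k+6v)^2}\ge\sum_{j\ge1}\frac{36}{(6j+6v)^2}=\frac{\mathrm d}{\mathrm dv}H_v.
\]

\medskip\noindent\emph{Stability.}
Suppose that $(S,T)$ $7\rho$-blocks $A$, and let $T_C=T\cap C$. Let $S_0$ consist of the agents in $S\setminus P$ who approve no indivisible good in $T$, and let $S_1=S\setminus S_0$. Note that $S_0\subseteq F$.

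Adding an $\eta$-fraction of $T_C\setminus B'$ to $B'$ and letting $\eta\to0$ shows that
\[
\sum_{i\in F}\frac{u_i(T_C\setminus B')}{u_i(B')}\le\ell(T_C).
\]
Each agent in $S_0$ contributes more than $6$ to this sum. Hence $|S_0|<\ell(T_C)/6$ if $S_0\ne\emptyset$.

Let $T'$ consist of the indivisible goods of $T$ and a $5/6$-fraction of $T_C\setminus B$, so that $s(T')\le s(T)-\ell(T_C)/6$. Consider replacing $B$ by $B\cup T'$, which lowers no agent's score. The score of each agent in $S_1\setminus P$ rises from $0$ to at least $1$. Each $i\in S_1\cap P$ has $v_i(T)\ge u_i(T)/(\rho\tau)>7v_i(B)$, and so
\[
v_i(B\cup T')\ge v_i(B)+\tfrac56\bigl(v_i(T)-v_i(B)\bigr)>6v_i(B).
\]
By \eqref{eq:six}, her score rises by more than $1$. If $S_1\ne\emptyset$ and $|S_1|\ge s(T')$, then $B\cup T'$ has either a larger objective than $B$, or the same objective and more agents with positive score. Both contradict Step 1. Hence $|S_1|<s(T')$ if $S_1\ne\emptyset$.

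Since $S$ is nonempty, the two bounds add up to $|S|<s(T)$, a contradiction.
\end{proof}

A polynomial dependence on $\rho$ is unavoidable. The instance of Theorem~\ref{thm:main}(a) has $\rho=tq+2\le q^2$, and so gives a lower bound of $\Omega(\sqrt\rho)$.

\section{Conclusion}

We have shown that the best multiplicative approximation of the core under cost utilities is $\Theta(n^{1/3})$, with or without cake, and that it can be achieved in polynomial time. A constant factor becomes possible when the indivisible goods have similar sizes or when the budget may be exceeded by a fixed percentage. Several questions remain open. We do not know the optimal constant for goods of equal size, nor whether any constant can be achieved there in polynomial time, since we have no efficient implementation of Truncated PAV. It would also be interesting to close the gap between $\sqrt\rho$ and $\rho$, and to determine the optimal dependence on $\varepsilon$ in Proposition~\ref{prop:slack}.

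\end{document}
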